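\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cl}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\U{\mathcal U}
\def\Y{\mathcal Y}
\def\HH{\mathcal H}
\numberwithin{equation}{section}

\begin{document}
\title[Mild mixing and rigid factors]{Mild mixing and rigid factors in minimal systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37B05, 37B20; Secondary: 37B10, 37B40}
\keywords{Mild mixing, rigidity, hyperspace, disjointness, completely positive entropy}

\begin{abstract}
An ergodic system is mildly mixing exactly when it has no nontrivial rigid factor. Glasner and Weiss proved the topological version of one implication: a topologically mildly mixing system has no nontrivial uniformly rigid factor. We settle the converse problem for minimal systems.

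We first show that a minimal system fails to be mildly mixing if and only if some almost one to one extension of it has a nontrivial factor which is rigid along an IP set at a residual set of points. The factor can be chosen to be rigid for every invariant measure. In particular, a minimal system disjoint from all minimal systems of zero entropy is mildly mixing.

We then show that the converse is false for the classical notions of rigidity. We construct a minimal subshift which is not mildly mixing, has completely positive entropy, and is disjoint from every minimal rigid system.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
In what follows, a topological dynamical system (tds for short) is a pair $(X,T)$ consisting of a compact metric space and a homeomorphism of it. For $x\in X$ and $U,V\subset X$, write
$$N(x,V)=\{n\in\N:T^nx\in V\},\qquad N(U,V)=\{n\in\N:T^nU\cap V\neq\emptyset\},$$
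where $\N=\{1,2,\dots\}$. A tds is transitive if $N(U,V)\ne\emptyset$ for all nonempty open sets $U,V$, and minimal if every orbit is dense. Two minimal tds are disjoint if their product is minimal. An almost one to one extension of a minimal tds $(X,T)$ is a minimal tds with a factor map onto $X$ whose fibers are singletons over a residual subset of $X$.

Mild mixing was introduced by Furstenberg and Weiss \cite{FW}. A probability preserving system $(X,\mu,T)$ is rigid if there are $n_k\to\infty$ such that $\phi\circ T^{n_k}\to\phi$ in $L^2(\mu)$ for every $\phi\in L^2(\mu)$. They proved that an ergodic system has no nontrivial rigid factor if and only if its product with every conservative ergodic system, of finite or infinite measure, is ergodic. This parallels the description of weak mixing by the absence of Kronecker factors. That description has an exact topological counterpart, due to Keynes and Robertson \cite{KR} and Petersen \cite{Pe}: a minimal tds is weakly mixing if and only if it has no nontrivial equicontinuous factor.

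Glasner and Weiss \cite{GW} and Huang and Ye \cite{HY} independently carried mild mixing over to topological dynamics. A tds is \emph{mildly mixing} if its product with every transitive tds is transitive. Huang and Ye showed that a minimal tds is mildly mixing if and only if $N(U,V)$ meets every IP set for all nonempty open $U,V$. Huang, Shao and Ye \cite{HSY} proved that uniformly positive entropy implies mild mixing; see \cite{ZZ} for recent work on entropy and mixing in minimal systems.

Topological rigidity had been studied earlier by Glasner and Maon \cite{GM}. A tds $(X,T)$ is \emph{rigid} if there are $n_k\to\infty$ with $T^{n_k}x\to x$ for every $x\in X$, and \emph{uniformly rigid} if the convergence can be taken to be uniform. Glasner and Weiss \cite[Section 4]{GW} proved that a mildly mixing tds has no nontrivial uniformly rigid factor. This is one half of a topological Furstenberg--Weiss theorem. The other half was left open there and, to our knowledge, has remained so.

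\begin{ques}\label{q1}
Is a minimal tds with no nontrivial uniformly rigid factor mildly mixing?
\end{ques}

Minimal systems without a common factor need not be disjoint, and by a result of Lindenstrauss \cite{Li} they may even share an almost one to one extension. So the problem should also be put in a more flexible form.

\begin{ques}\label{q2}
Can mild mixing of a minimal tds be characterized by disjointness from a class of rigid systems, or by the absence of rigid factors after an almost one to one extension?
\end{ques}

We answer both questions. Our starting point is the hyperspace method of Liu, Xu and Zhang \cite{LXZ}. To construct independence sets, they regard the closure of an open set as a point of the hyperspace $2^X$. They show that the minimal points in its orbit closure are, in their interior, saturated over the maximal equicontinuous factor \cite[Proposition 3.4]{LXZ}. We use recurrent points of the hyperspace in place of minimal ones, and we attach weights to the open set. No factor is given in advance in this situation, and we build one from the interior of a generic recurrent point. This gives a positive answer to Question \ref{q2} (Theorem \ref{A}). We then show that the notion of rigidity which arises cannot be replaced by the classical ones. In particular, the answer to Question \ref{q1} is negative (Theorem \ref{B}).

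\subsection{Main results}
For a sequence $(n_k)$ in $\N$ and a finite set $\alpha\subset\N$, put $n_\alpha=\sum_{k\in\alpha}n_k$, with $n_\emptyset=0$. An IP set is a set containing $FS(n_k)=\{n_\alpha:\alpha\ne\emptyset\}$ for some infinite sequence $(n_k)$.

\begin{defn}
A tds $(X,T)$ is almost rigid if there is a sequence $(n_k)$ in $\N$ such that
$$\{x\in X:\ T^{n_\alpha}x\to x\text{ as }\min\alpha\to\infty\}$$
is residual in $X$. It is measure rigid if $(X,\mu,T)$ is rigid for every invariant Borel probability measure $\mu$, along a sequence which may depend on $\mu$.
\end{defn}

A uniformly rigid tds has both properties: choose $n_k$ so that the uniform distances from $T^{n_k}$ to the identity are summable. A measure rigid tds has zero topological entropy, by the variational principle. Our first result is the following.

\begin{thm}\label{A}
For a minimal tds $(X,T)$, the following are equivalent:
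\begin{enumerate}
\item $(X,T)$ is mildly mixing;
\item $N(U,V)$ meets every IP set, for all nonempty open $U,V\subset X$;
\item $(X,T)$ is disjoint from every minimal almost rigid tds;
\item no almost one to one extension of $(X,T)$ has a nontrivial almost rigid factor;
\item no almost one to one extension of $(X,T)$ has a nontrivial factor which is both almost rigid and measure rigid.
\end{enumerate}
\end{thm}

The equivalence of (1) and (2) is the theorem of Huang and Ye quoted above, which our argument reproves. The main point is that (5) implies (2).

\begin{cor}\label{cor}
A minimal tds which is disjoint from every minimal tds of zero entropy is mildly mixing.
\end{cor}

Huang, Park and Ye \cite{HPY} obtained weak mixing from this disjointness assumption, for transitive systems. By Blanchard's disjointness theorem \cite{B2}, the corollary also contains the minimal case of the result of \cite{HSY}.

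\medskip

Our second result shows that Theorem \ref{A} is sharp. Following Blanchard \cite{B1}, a tds has completely positive entropy if all its nontrivial factors have positive topological entropy.

\begin{thm}\label{B}
There is a minimal subshift $X\subset\{-1,0,1\}^\Z$ such that:
\begin{enumerate}[(i)]
\item $X$ is not mildly mixing;
\item $X$ has completely positive entropy;
\item $X$ is disjoint from every minimal rigid tds.
\end{enumerate}
In particular, neither $X$ nor any almost one to one extension of $X$ has a nontrivial rigid, or uniformly rigid, factor.
\end{thm}

Let us list what this says about the ingredients of Theorem \ref{A}.
\begin{enumerate}[(a)]
\item \textbf{The extension in (5) is needed.} By (ii), the subshift $X$ itself has no nontrivial measure rigid factor.

\item \textbf{The residual set cannot be replaced by the whole space.} If $T^{n_\alpha}x\to x$ at every point, then the system is rigid. By (iii), none of (3), (4), (5) would imply mild mixing under this stronger definition.

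\item \textbf{Disjointness is needed in Corollary \ref{cor}.} It cannot be weakened to the absence of nontrivial zero entropy factors.
\end{enumerate}
Measure rigidity alone is no obstruction to mild mixing, since Lehrer \cite{Le} showed that every aperiodic ergodic system has a strictly ergodic, topologically mixing model.

\begin{rem}
A minimal tds with completely positive but not uniformly positive entropy was constructed by Song and Ye \cite{SY}; by \cite{HSY}, Theorem \ref{B} gives another one. Obtaining completely positive entropy from chains of pairs is a known device \cite{B1,BL,Pa}, as is obtaining entropy from independence sets \cite{KL}. Sequences which vary slowly on a hierarchy of scales were used to produce rigid behavior in \cite{KW,AAB}.
\end{rem}

\noindent{\bf Structure of this paper:} Section \ref{s2} collects the tools we need. Section \ref{s3} studies recurrent points of the hyperspace and proves Theorem \ref{A} and Corollary \ref{cor}. Section \ref{s4} contains the proof of Theorem \ref{B}.

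\section{Preliminaries}\label{s2}
Metrics are denoted by $\rho$, and $\sigma$ is the left shift on any space of two-sided sequences.

\subsection{Recurrence and IP sets}
A point $x$ of a tds $(X,T)$ is recurrent if it lies in the closure of $\{T^nx:n\in\N\}$. That closure is then a transitive subsystem. If $T$ is transitive, so is $T^{-1}$. In a transitive tds, the points $x$ with $\{T^nx:n\in\N\}$ dense form a residual set, and they are recurrent. The next lemma is classical (see \cite{Fu}).

\begin{lem}\label{ip}
Let $(X,T)$ be a tds and $x\in X$.
\begin{enumerate}
\item If $x$ is recurrent, there is a sequence $(n_k)$ in $\N$ with $T^{n_\alpha}x\to x$ as $\min\alpha\to\infty$.
\item For every sequence $(n_k)$ in $\N$, the closure of $\{T^nx:n\in FS(n_k)\}$ contains a recurrent point.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), choose $n_k$ inductively so that $\rho(T^{n_\alpha+n_k}x,T^{n_\alpha}x)<2^{-k}$ for all $\alpha\subset\{1,\dots,k-1\}$. For (2), the set $\bigcap_k\overline{\{T^{n_\alpha}:\alpha\neq\emptyset,\ \min\alpha\ge k\}}$ is a closed subsemigroup of $X^X$. By the Ellis--Numakura lemma it contains an idempotent $u$, and $ux$ is the required point.
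\end{proof}

\subsection{Factors and disjointness}
A factor map between minimal tds is semi-open, that is, the image of a nonempty open set has nonempty interior (see \cite{Au}). Hence preimages of meager sets are meager.

\begin{lem}\label{dis}
Let $(X,T)$ and $(Y,S)$ be minimal tds.
\begin{enumerate}
\item If $Y$ is a nontrivial factor of an almost one to one extension of $X$, then $X$ and $Y$ are not disjoint.
\item Suppose that for each nonempty open $W'\subset Y$ there is a nonempty open $W\subset Y$ with the following property: for all nonempty open $U,V\subset X$ there is $x\in U$ such that
$$N(x,V)\cap N(y,W')\ne\emptyset\quad\text{for every }y\in W.$$
Then $X$ and $Y$ are disjoint.
\end{enumerate}
\end{lem}
\begin{proof}
In (1), the image of the extension in $X\times Y$ is closed and invariant. It has a one-point fiber over some point of $X$, so it is a proper subset.

For (2), let $J\subset X\times Y$ be a minimal set, and let $V\subset X$ and $W'\subset Y$ be nonempty open sets. Take $W$ as in the hypothesis. The projection of $J\cap(X\times W)$ to $X$ contains a nonempty open set $U$. Take $x\in U$ as in the hypothesis, and $y\in W$ with $(x,y)\in J$. The orbit of $(x,y)$ meets $V\times W'$. Thus $J=X\times Y$.
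\end{proof}

\subsection{Hyperspace of hypographs}
Let $(X,T)$ be a tds, and let $\U$ be the set of upper semi-continuous functions $f:X\to[0,1]$. The continuity points of each $f\in\U$ form a dense $G_\delta$ set. We identify $f$ with its hypograph $\{(x,s)\in X\times[0,1]:s\le f(x)\}$. The hypographs are exactly the closed sets which contain $X\times\{0\}$ and are downward closed in the second coordinate. They form a closed subset of the hyperspace $2^{X\times[0,1]}$, so $\U$ is compact in the Hausdorff metric. The map $T\times\mathrm{id}$ induces the homeomorphism
$$T_*:\U\to\U,\qquad T_*f=f\circ T^{-1}.$$
The usual hyperspace system $2^X$ is embedded in $(\U,T_*)$ by $A\mapsto1_A$. If $f_i\to f$ in $\U$, then the definition of the Hausdorff metric gives:
\begin{itemize}
\item[(H1)] $\limsup_i f_i(x_i)\le f(x)$ whenever $x_i\to x$;
\item[(H2)] for each $x\in X$ there are $x_i\to x$ with $f_i(x_i)\to f(x)$.
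\end{itemize}

\section{Recurrent points of the hyperspace}\label{s3}
In this section we prove Theorem \ref{A}. The key step is Proposition \ref{key}, which we state first and prove in Subsection \ref{s32}.

\subsection{Statement of the main proposition and proof of Theorem \ref{A}}

\begin{prop}\label{key}
Let $(X,T)$ be a minimal tds, and suppose that $N(U,V)$ is disjoint from an IP set for some nonempty open $U,V\subset X$. Then $(X,T)$ is not mildly mixing, and it has an almost one to one extension with a nontrivial factor which is almost rigid and measure rigid.
\end{prop}

\begin{proof}[Proof of Theorem \ref{A}]
Proposition \ref{key} gives (1)$\Rightarrow$(2) and (5)$\Rightarrow$(2). Lemma \ref{dis} (1) gives (3)$\Rightarrow$(4), and (4)$\Rightarrow$(5) is trivial.

(2)$\Rightarrow$(1). Let $(Y,S)$ be transitive, and let $U,V\subset X$ and $W_1,W_2\subset Y$ be nonempty open sets. Choose $r\in N(W_1,W_2)$ and put $W=W_1\cap S^{-r}W_2$. Since $W$ contains a recurrent point, $N(W,W)$ is an IP set by Lemma \ref{ip} (1). So it contains some $n\in N(U,T^{-r}V)$, and $n+r\in N(U,V)\cap N(W_1,W_2)$.

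(2)$\Rightarrow$(3). Let $(Y,S)$ be minimal and almost rigid along $(n_k)$. Given a nonempty open $W'\subset Y$, take a closed set $B\subset W'$ with nonempty interior. The closed sets
$$C_k=\{y\in Y:S^{n_\alpha}y\in B\text{ for all }\alpha\neq\emptyset\text{ with }\min\alpha\ge k\}$$
cover a residual subset of the interior of $B$. So some $C_k$ contains a nonempty open set $W$. Given nonempty open $U,V\subset X$, condition (2) provides $x\in U$ and $\alpha\ne\emptyset$ with $\min\alpha\ge k$ and $T^{n_\alpha}x\in V$. Then $n_\alpha\in N(x,V)\cap N(y,W')$ for all $y\in W$, and Lemma \ref{dis} (2) applies.
\end{proof}

Corollary \ref{cor} follows from (5)$\Rightarrow$(1) and Lemma \ref{dis} (1), because measure rigid systems have zero entropy.

\subsection{Proof of Proposition \ref{key}}\label{s32}
We need two lemmas. The first produces a transitive subsystem of $\U$. For $K\subset\N$, let $w(K)=\sum_{k\in K}1/k$.

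\begin{lem}\label{sub}
Under the assumptions of Proposition \ref{key}, there are an increasing sequence $(n_k)$ in $\N$ and a transitive subsystem $\Y$ of $(\U,T_*)$ such that:
\begin{enumerate}
\item some element of $\Y$ vanishes on $V$;
\item every element of $\Y$ equals $1$ on some nonempty open set;
\item $w(K_f(x))\le1$ for all $f\in\Y$ and $x\in X$, where
$$K_f(x)=\{k\in\N:f(T^{n_k}x)<f(x)-1/k\}.$$
\end{enumerate}
\end{lem}
\begin{proof}
Let $N(U,V)\cap FS(r_k)=\emptyset$. After replacing the $r_k$ by sums over consecutive blocks, we may assume that they increase strictly. Put $O=T^{r_1}U$, $n_k=r_{2k}$ and $n_k'=r_{2k+1}$. Then
\begin{equation}\label{miss}
T^{n_\alpha+n'_\beta}O\cap V=\emptyset
\end{equation}
for all finite, possibly empty, sets $\alpha,\beta\subset\N$. Let $f_0\in\U$ be the upper semi-continuous envelope of the function
$$x\mapsto\sup\big(\{0\}\cup\{1-w(\alpha):\alpha\subset\N\text{ finite},\ x\in T^{n_\alpha}O\}\big).$$
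Then $f_0=1$ on $O$. By \eqref{miss}, every $T_*^{n'_\beta}f_0$ vanishes on the open set $V$. By Lemma \ref{ip} (2), the closure of these functions in $\U$ contains a recurrent point $f_1$, and $f_1$ vanishes on $V$ by (H2). Let $\Y$ be the orbit closure of $f_1$. It is transitive, satisfies (1), and lies in the orbit closure of $f_0$.

By minimality there is $L$ with $\bigcup_{i=0}^LT^{-i}O=X$. The set of $f\in\U$ with $\max_{0\le i\le L}f\circ T^i\equiv1$ is invariant, is closed by (H1), and contains $f_0$. So for $f\in\Y$, finitely many translates of the closed set $\{f=1\}$ cover $X$. This gives (2).

It remains to prove (3). The set
$$\mathcal K=\{f\in\U:w(K_f(x))\le1\text{ for all }x\in X\}$$
is invariant, so it suffices to show that it is closed and contains $f_0$. Let $g_i\to g$ with $g_i\in\mathcal K$, let $x\in X$, and take $x_i\to x$ with $g_i(x_i)\to g(x)$. By (H1), each $k\in K_g(x)$ lies in $K_{g_i}(x_i)$ for all large $i$. Thus every finite subset of $K_g(x)$ has weight at most $1$, and $g\in\mathcal K$.

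If $f_0(x)=0$, then $K_{f_0}(x)$ is empty. If $f_0(x)>0$, there are finite sets $\alpha_i$ and points $x_i\in T^{n_{\alpha_i}}O$ with $x_i\to x$ and $1-w(\alpha_i)\to f_0(x)$. When $k\notin\alpha_i$, the set $\alpha_i\cup\{k\}$ shows that
$$f_0(T^{n_k}x_i)\ge1-w(\alpha_i)-1/k.$$
If this happens for infinitely many $i$, upper semi-continuity gives $k\notin K_{f_0}(x)$. Hence each finite subset of $K_{f_0}(x)$ is contained in $\alpha_i$ for all large $i$, and so has weight at most $1$. Therefore $f_0\in\mathcal K$.
\end{proof}

Convergence in $\U$ controls the values at a given point only from above. The second lemma says that at a generic element of a subsystem the interior of the hypograph is stable too.

\begin{lem}\label{gen}
Every transitive subsystem $\Y$ of $(\U,T_*)$ contains a function $f$ such that:
\begin{enumerate}
\item $\{f\circ T^n:n\in\N\}$ is dense in $\Y$;
\item if $s$ is rational and $f\ge s$ near a point $x$, there are neighborhoods $W$ of $x$ in $X$ and $\mathcal W$ of $f$ in $\Y$ with $g\ge s$ on $W$ for all $g\in\mathcal W$;
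\item there is a sequence $(l_k)$ in $\N$ such that $f(T^{l_\alpha}x)\to f(x)$ as $\min\alpha\to\infty$, for every continuity point $x$ of $f$.
\end{enumerate}
\end{lem}
\begin{proof}
For $W$ in a countable base of $X$ and $s\in\mathbb Q$, the set $\{g\in\Y:g\ge s\text{ on }W\}$ is closed by (H1). The boundaries of these sets in $\Y$ have a meager union, and (2) holds outside this union. Since $(\Y,T_*^{-1})$ is transitive, (1) also holds on a residual set. Fix $f$ satisfying both.

By (1) and Lemma \ref{ip} (1), there is $(l_k)$ with $f\circ T^{l_\alpha}\to f$ in $\Y$. Let $x$ be a continuity point of $f$. Then $\limsup f(T^{l_\alpha}x)\le f(x)$ by (H1). For every rational $s<f(x)$ we have $f\ge s$ near $x$, so $\liminf f(T^{l_\alpha}x)\ge s$ by (2). This proves (3).
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Take $(n_k)$ and $\Y$ from Lemma \ref{sub}, and $f$ and $(l_k)$ from Lemma \ref{gen}. The set $\{(x,g)\in X\times\Y:g(x)=1\}$ is closed by (H1) and is invariant under $T\times T_*$. It is a proper subset by Lemma \ref{sub} (1). It has nonempty interior by Lemma \ref{sub} (2) and Lemma \ref{gen} (2). So $X\times\Y$ is not transitive, and $(X,T)$ is not mildly mixing.

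Let $X_0$ be the set of $x$ such that $f$ is continuous at $T^ix$ for all $i\in\Z$. It is an invariant dense $G_\delta$ set. Define $\psi(x)=(f(T^ix))_{i\in\Z}$ and
$$X^*=\overline{\{(x,\psi(x)):x\in X_0\}}\subset X\times[0,1]^\Z,$$
with the action of $T\times\sigma$. The only point of $X^*$ over $x\in X_0$ is $(x,\psi(x))$. These points form a dense $G_\delta$ subset $X_0^*$ of $X^*$. Any nonempty closed invariant subset of $X^*$ projects onto $X$, and so contains $X_0^*$. Thus $X^*$ is minimal, and it is an almost one to one extension of $X$. Let $\pi:X^*\to Z\subset[0,1]^\Z$ be the factor map given by the second coordinate.

\emph{$Z$ is nontrivial.} The constant function $1$ is fixed by $T_*$. So $f\not\equiv1$, by Lemma \ref{sub} (1) and Lemma \ref{gen} (1). Hence the open set $\{f<1\}$ and the interior of $\{f=1\}$ are both nonempty, and both meet $X_0$.

\emph{$Z$ is almost rigid.} The set $Z_0$ of $z\in Z$ with $\sigma^{l_\alpha}z\to z$ as $\min\alpha\to\infty$ is Borel. It contains $\pi(X_0^*)$ by Lemma \ref{gen} (3). If it were not residual, then $Z_0\cap W$ would be meager for some nonempty open $W\subset Z$. By semi-openness $X_0^*\cap\pi^{-1}(W)$ would be meager, which is impossible.

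\emph{$Z$ is measure rigid.} Consider the open sets $E_k=\{z\in Z:z_{n_k}<z_0-1/k\}$. The function $\sum_k\frac1k1_{E_k}$ is lower semi-continuous. By Lemma \ref{sub} (3) it is at most $1$ on the dense set $\psi(X_0)$, and hence on $Z$. Let $\mu$ be an invariant probability measure on $Z$. Then $\sum_k\mu(E_k)/k\le1$, so $\mu(E_k)\to0$ along a subsequence. By invariance, $z_0-z_{n_k}$ has integral zero. Therefore
$$\int|z_0-z_{n_k}|\,d\mu=2\int(z_0-z_{n_k})_+\,d\mu\le\frac2k+2\mu(E_k).$$
By invariance again, the same bound holds for $z_i-z_{i+n_k}$ for every $i$. So $\sigma^{n_k}$ tends to the identity in measure along the subsequence. This gives $\phi\circ\sigma^{n_k}\to\phi$ in $L^2(\mu)$ along it, first for continuous $\phi$ and then for all $\phi\in L^2(\mu)$.
\end{proof}

\section{A minimal subshift disjoint from rigid systems}\label{s4}
In this section we prove Theorem \ref{B}. We forbid the symbols $1$ and $-1$ to occur at a distance belonging to a fixed IP set. We also arrange that a dense set of points can be joined by finitely many steps, each of which only erases symbols or only restores them.

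\subsection{Construction}
Let $\Lambda=\{-1,0,1\}$. An interval of length $\ell$ is a set of $\ell$ consecutive integers. A subshift is \emph{$\ell$-local} if it contains every sequence which agrees, on each interval of length $\ell$, with one of its points. For $u,v\in\Lambda^\Z$, put
$$[u,v]=\{x\in\Lambda^\Z:x_i\in\{u_i,v_i\}\text{ for all }i\}.$$
We call $u$ and $v$ \emph{comparable} if one of them, the smaller, is obtained from the other, the larger, by changing some symbols to $0$.

We will construct powers of two $1=p_1<p_2<\cdots$, integers $0<R_1<R_2<\cdots$, subshifts $X_1\supset X_2\supset\cdots$ and maps $\gamma_k:\Z\to X_k$. Let $\Gamma_k$ be the finite graph whose vertices are the points of $X_k$ fixed by $\sigma^{p_k}$. Two vertices $u,v$, possibly equal, are adjacent if they are comparable and $[u,v]\subset X_k$. The shift is an automorphism of $\Gamma_k$. We require:
\begin{itemize}
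\item[(P1)] $X_k$ is $p_k$-local, and $x_ix_{i+p_\alpha}\ne-1$ for all $x\in X_k$, $i\in\Z$ and $\alpha\subset\{1,\dots,k-1\}$;
\item[(P2)] $\gamma_k$ is a walk in $\Gamma_k$, and $\gamma_k(t+R_k)=\sigma\gamma_k(t)$ for all $t\in\Z$;
\item[(P3)] $P_k=\{\gamma_k(t):0\le t\le R_k\}$ is a shift-invariant connected component of $\Gamma_k$.
\end{itemize}
We call the sets $[\gamma_k(t),\gamma_k(t+1)]$, $t\in\Z$, the \emph{$k$-cubes}.

Start with $X_1=\Lambda^\Z$ and $R_1=4$, and let $\gamma_1$ run periodically through the constant sequences $1,0,-1,0$.

Suppose that stage $k$ is given. Choose a power of two $m_k\ge4^{k+4}R_k$, and put $p_{k+1}=m_kp_k$. For $0\le d<m_k$ and $i\in\Z$, define
$$\tau_k(d)=\min\Big\{R_k,\ \Big\lfloor\frac{|d-m_k/2|}4\Big\rfloor-R_k-1\Big\},\qquad h_k(i)=\tau_k\big(\lfloor i/p_k\rfloor\bmod m_k\big).$$
The function $\tau_k$ is nonincreasing on $[0,m_k/2]$, and it equals $R_k$ when $|d-m_k/2|\ge12R_k$. In particular,
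\begin{equation}\label{pit}
\frac1{m_k}\,|\{d:\tau_k(d)\ne R_k\}|\le4^{-k-1}.
\end{equation}

Call $h:\Z\to\Z$ \emph{slow} if $|h(i)-h(j)|\le1$ whenever $|i-j|\le2p_k$. The function $h_k$ is slow and $p_{k+1}$-periodic. Let $\HH_k$ be the set of slow functions $h$ with $\max_Ih-\min_Ih\ge R_k+1$ on every interval $I$ of length $p_{k+1}$. Define $\Phi_k(h)\in\Lambda^\Z$ by
$$\Phi_k(h)_i=\gamma_k(h(i))_i.$$
Let $X_{k+1}$ be the set of sequences which agree, on each interval of length $p_{k+1}$, with some element of $\Phi_k(\HH_k)$.

\begin{cl}\label{step}
The following statements hold.
\begin{enumerate}
\item Each point of $X_{k+1}$ agrees, on each interval of length $2p_k+1$, with a point of a $k$-cube. Moreover, $X_{k+1}$ is a subshift of $X_k$ satisfying (P1) for $k+1$.
\item The points $\Phi_k(\min\{h_k,t\})$, $t=0,\dots,R_k$, form a walk in $\Gamma_{k+1}$.
\item The component of $\Gamma_{k+1}$ containing this walk is shift-invariant.
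\end{enumerate}
\end{cl}

The claim is proved in Subsection \ref{s44}. Granting it, we put
\begin{equation}\label{lift}
\gamma_{k+1}(t)=\Phi_k(\min\{h_k,t\})\qquad(0\le t\le R_k).
\end{equation}
We continue this walk so that it visits every vertex of its component and arrives at $\sigma\gamma_{k+1}(0)$ at some time $R_{k+1}>R_k$. Finally, we extend it to $\Z$ by the rule in (P2). This completes stage $k+1$. Our subshift is
$$X=\bigcap_{k\ge1}X_k.$$

Iterating \eqref{lift}, we find that for $k<l$ and $0\le t\le R_k$,
\begin{equation}\label{formula}
\gamma_l(t)_i=\gamma_k\big(\min\{t,h_k(i),\dots,h_{l-1}(i)\}\big)_i\quad\text{if }h_k(i),\dots,h_{l-1}(i)\ge0.
\end{equation}
For $i\in[-p_k,p_k)$ and $j\ge k$ we have $h_j(i)=R_j$. So for each $t\ge0$ the limit $x^{(t)}=\lim_l\gamma_l(t)$ exists and belongs to $X$, and
\begin{equation}\label{limit}
x^{(t)}=\gamma_k(t)\text{ on }[-p_k,p_k)\quad\text{whenever }t\le R_k.
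\end{equation}

\subsection{Proof of Theorem \ref{B} (i) and (ii)}
We first describe the words of $X$.

\begin{lem}\label{words}
A word of length $p_k$ occurs in $X$ if and only if it occurs in a point of a $k$-cube. The subshift $X$ is minimal, and $\{x^{(t)}:t\ge0\}$ is dense in $X$.
\end{lem}
\begin{proof}
By Claim \ref{step} (1), every word of $X$ of length $p_k$ occurs in a $k$-cube. Conversely, let $\omega$ be a word of length $p_k$ occurring in a $k$-cube $[u,v]$, where $v$ is the larger point. Repeating $\omega$ periodically gives a point of $[u,v]$ which is adjacent to $v$ in $\Gamma_k$. By (P3), this point is $\gamma_k(s)$ for some $s$. By (P2), $\omega$ occurs in $\gamma_k(t)$ for every $t\equiv s\pmod{R_k}$.

Let $h\in\HH_k$, and let $I$ be an interval of length $p_{k+1}$. There is $t\equiv s\pmod{R_k}$ strictly between $\min_Ih$ and $\max_Ih$. Choose $i,i'\in I$ with $h(i)<t<h(i')$ and $|i-i'|$ least. Then $h=t$ strictly between $i$ and $i'$, and $|i-i'|>2p_k$ by slowness. So $\omega$ occurs in $\Phi_k(h)$ inside $I$. Hence $\omega$ occurs in every word of $X$ of length $p_{k+1}$. This proves the first assertion and minimality.

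Since $P_k$ is shift-invariant, $\omega$ occurs at any prescribed position in some $\gamma_k(t)$ with $0\le t\le R_k$. Density now follows from \eqref{limit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B} (i)]
By Lemma \ref{words} with $k=1$, the open sets $U=\{x\in X:x_0=1\}$ and $V=\{x\in X:x_0=-1\}$ are nonempty. By (P1), $N(U,V)\cap FS(p_k)=\emptyset$. So $X$ is not mildly mixing, by Theorem \ref{A}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B} (ii)]
Let $\pi:X\to Y$ be a nontrivial factor. By Lemma \ref{words}, there is $t\ge0$ with $\pi(x^{(t)})\ne\pi(x^{(t+1)})$. Choose $k$ so large that $t<R_k$ and the two cylinders
$$U_s=\{x\in X:x=x^{(s)}\text{ on }[-p_k,p_k)\},\qquad s=t,t+1,$$
have images at some distance $\delta>0$ from each other.

Let $l>k$. Call $n\in p_k\Z$ good if $h_j(n)=R_j$ for $k\le j<l$. This depends only on $n$ modulo $p_l$, and by \eqref{pit} at most $1/12$ of these residues are not good. Hence the set
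$$I=\{n\in2p_k\Z\cap[0,p_l):n\text{ and }n-p_k\text{ are good}\}$$
has at least $p_l/(3p_k)$ elements. The intervals $[n-p_k,n+p_k)$, $n\in I$, are disjoint and lie in $[-p_k,p_l-p_k)$. By \eqref{formula} and \eqref{limit}, on each of them $\gamma_l(s)$ shows the word defining $U_s$, for $s=t,t+1$.

For any map $e:I\to\{t,t+1\}$, some point of $[\gamma_l(t),\gamma_l(t+1)]$ agrees with $\gamma_l(e(n))$ on $[n-p_k,n+p_k)$ for all $n\in I$. By Lemma \ref{words} there is $x\in X$ with $\sigma^nx\in U_{e(n)}$ for all $n\in I$. Thus $Y$ has a $(p_l,\delta/2)$-separated set with $2^{|I|}$ elements. Letting $l\to\infty$, we see that the entropy of $Y$ is at least $(\log2)/(3p_k)$.
\end{proof}

\subsection{Proof of Theorem \ref{B} (iii)}
Pointwise convergence of $S^{n_r}$ to the identity gives no direct control of the powers $S^{cn_r}$ at a given point. The next lemma is the substitute we need. For $c\in\N$, let $\mathcal E_c$ be the set of finitely supported sequences $e=(e_r)_{r\in\N}$ of nonnegative integers with $\max_re_r=c$. Write $n(e)=\sum_re_rn_r$.

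\begin{lem}\label{rec}
Let $(Y,S)$ be a tds with $S^{n_r}y\to y$ for every $y\in Y$. For all $c,N\in\N$, $y\in Y$ and $\epsilon>0$, there is $e\in\mathcal E_c$ supported in $(N,\infty)$ with $\rho(S^{n(e)}y,y)<\epsilon$.
\end{lem}
\begin{proof}
The case $c=1$ is the hypothesis. Assume the statement for $c$, and put $y_0=y$. Choose successively $e^1,e^2,\ldots\in\mathcal E_c$, each supported to the right of $N$ and of the preceding supports, such that $y_i=S^{n(e^i)}y_{i-1}$ satisfies $\rho(y_i,y_{i-1})<2^{-i-1}\epsilon$. Then $y_i$ converges to a point $y_\infty$ with $\rho(y_\infty,y)\le\epsilon/2$.

Let $r_i$ be an index where $e^i$ takes the value $c$. Since $r_i\to\infty$, we can fix $i$ with $\rho(S^{n_{r_i}}y_\infty,y)<\epsilon$. By continuity, there is $L\ge i$ with $\rho(S^{n_{r_i}}y_L,y)<\epsilon$. Raising the entry of $e^1+\dots+e^L$ at $r_i$ by one gives the required element of $\mathcal E_{c+1}$.
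\end{proof}

\begin{proof}[Proof of Theorem \ref{B} (iii)]
Let $(Y,S)$ be minimal, with $n_r\to\infty$ and $S^{n_r}y\to y$ for all $y$. Call $E\subset\N$ \emph{returning} if every $y\in Y$ lies in the closure of $\{S^ny:n\in E\}$. By Lemma \ref{dis} (2) with $W=W'$, it suffices to show that for all nonempty open $U,V\subset X$ there is $x\in U$ such that $N(x,V)$ is returning.

After shrinking $U,V$ and shifting both by the same amount, we may assume that they are cylinders on the coordinates $[0,N]$. By (ii), the minimal system $X$ is infinite, so it has no isolated points. By Lemma \ref{words} there are $0\le t<M$ with $x^{(t)}\in V$ and $x^{(M)}\in U$. Fix $k$ with
$$R_k\ge M,\qquad p_k>N,\qquad4^k>16M+1.$$

Let $\Z_2$ be the group of $2$-adic integers. Every $b\in\Z_2$ has a unique expansion $b=\sum_{j\ge1}b_jp_j$ with digits $0\le b_j<m_j$. The formula $h_j(b)=\tau_j(b_j)$ extends $h_j$ to $\Z_2$. Put
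$$H(b)=\min\Big\{M,\ \inf_{j\ge k}h_j(b)\Big\}.$$
We will find $a\in p_k\Z_2$ and a returning set $E\subset p_k\N$ such that
\begin{equation}\label{goal}
H(a)=M\quad\text{and}\quad H(a+n)=t\text{ for all }n\in E.
\end{equation}
This is enough. Indeed, let $x\in X$ be a limit point of $\sigma^{a\bmod p_l}\gamma_l(M)$ as $l\to\infty$. For $n\in E\cup\{0\}$ and $0\le i<p_k$, the digits of $a+n+i$ and $a+n$ agree at all levels $j\ge k$. So \eqref{formula} gives $x_{n+i}=\gamma_k(H(a+n))_i$. By \eqref{limit}, $x\in U$ and $E\subset N(x,V)$.

For $j\ge k$, let $d_j=m_j/2-4(R_j+t+1)$. Then $m_j/4\le d_j<m_j/2$ and $\tau_j(d_j)=t$. Moreover,
\begin{equation}\label{slope}
\tau_j(d)\ge t\text{ for }0\le d\le d_j,\qquad\tau_j(d)\ge M\text{ for }0\le d\le d_j-4M.
\end{equation}
We may pass to subsequences of $(n_r)$, so assume that $n_r\to\theta$ in $\Z_2$.

\medskip
\emph{Case 1: $\theta\ne0$.} Choose $j_0\ge k$ with $p_{j_0}\in\theta\Z_2$. Then there is $s\in\N$ with $s\theta\equiv d_{j_0}p_{j_0}\pmod{p_{j_0+1}}$. Pass to a subsequence with $n_r\equiv\theta\pmod{p_{j_0+r}}$ for all $r$, and let
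$$E=\{n_{r_1}+\dots+n_{r_s}:r_1<\dots<r_s\}.$$
Choosing $r_1,\dots,r_s$ one after another shows that $E$ is returning. Every $n\in E$ is congruent to $d_{j_0}p_{j_0}$ modulo $p_{j_0+1}$. For $j>j_0$, the residue of $n$ modulo $p_{j+1}$ depends only on which of the indices $1,\dots,j-j_0$ are used. So $E\cup\{0\}$ has at most $2^j$ residues modulo $p_{j+1}$.

Choose $a$ at random according to the Haar measure of $p_{j_0+1}\Z_2$. For fixed $n$ and $j>j_0$, the $j$-th digit of $a+n$ is uniformly distributed. By \eqref{pit}, the probability that $h_j(a+n)\ne R_j$ for some $j>j_0$ and some $n\in E\cup\{0\}$ is at most $\sum_j2^j4^{-j-1}<1$. Fix $a$ outside this event. The digits of $a$ up to level $j_0$ vanish. For $n\in E$, the digits of $a+n$ below level $j_0$ vanish, and the digit at level $j_0$ is $d_{j_0}$. Thus \eqref{goal} holds.

\medskip
\emph{Case 2: $\theta=0$.} Let $j(r)$ be the least $j$ with $n_r\le p_{j+1}/4$. Then $j(r)\to\infty$ and $n_r>p_{j(r)}/4$. Put $c_r=1$ if $n_r\ge4Mp_{j(r)}$, and $c_r=16M$ otherwise. Since $m_j\to\infty$, after passing to a subsequence $c_r$ equals a constant $c$ and
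\begin{equation}\label{size}
4Mp_{j(r)}\le cn_r\le p_{j(r)+1}/4\quad\text{for all }r.
\end{equation}
Put $j(0)=k-1$. Since $\theta=0$, we may also assume that $j(0)<j(1)<j(2)<\cdots$ and that $p_{j(r-1)+1}$ divides $n_r$.

Fix $r$, and choose $b$ uniformly among the multiples of $p_{j(r-1)+1}$ in $[0,p_{j(r)})$. For each integer $u$, the digits of $b-un_r$ at the levels strictly between $j(r-1)$ and $j(r)$ are uniformly distributed. Since $(c+1)\sum_{j\ge k}4^{-j-1}<1$, by \eqref{pit} we can fix $b$ such that
$$h_j(b-un_r)=R_j\quad\text{for }0\le u\le c\text{ and }j(r-1)<j<j(r).$$
Let $A_r=d_{j(r)}p_{j(r)}+b-cn_r$. By \eqref{size}, the numbers $A_r+un_r$ with $0\le u\le c$ are multiples of $p_{j(r-1)+1}$ in $[0,p_{j(r)+1})$. Their digit at level $j(r)$ is at most $d_{j(r)}$. It equals $d_{j(r)}$ for $u=c$, and it is at most $d_{j(r)}-4M$ for $u=0$. Using \eqref{slope}, we obtain for $0\le u\le c$
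\begin{equation}\label{block}
\begin{gathered}
h_j(A_r+un_r)=R_j\quad\text{for }j(r-1)<j<j(r),\\
h_{j(r)}(A_r+un_r)\ge t,\qquad h_{j(r)}(A_r+cn_r)=t,\qquad h_{j(r)}(A_r)\ge M.
\end{gathered}
\end{equation}

Put $a=\sum_rA_r\in p_k\Z_2$ and $E=\{n(e):e\in\mathcal E_c\}$. The set $E$ is returning by Lemma \ref{rec}. Let $e\in\mathcal E_c$ or $e=0$. In the sum $a+n(e)=\sum_r(A_r+e_rn_r)$, the $r$-th term has nonzero digits only at levels in $(j(r-1),j(r)]$. So there are no carries between the terms, and \eqref{block} gives \eqref{goal}.
\end{proof}

The last assertion of Theorem \ref{B} follows from (iii) and Lemma \ref{dis} (1).

\subsection{Proof of Claim \ref{step}}\label{s44}
Write $p=p_k$, $q=p_{k+1}$, $R=R_k$, $\gamma=\gamma_k$ and $\Phi=\Phi_k$. For $h:\Z\to\Z$, put $h'(i)=h(i+1)+R$. By (P2),
\begin{equation}\label{shift}
\sigma\Phi(h)=\Phi(h').
\end{equation}
If $h$ is $q$-periodic, then so is $\Phi(h)$.

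\begin{proof}[Proof of (1)]
The map $h\mapsto h'$ is a bijection of $\HH_k$. So \eqref{shift} shows that $X_{k+1}$ is a $q$-local subshift. On an interval of length $2p+1$, a slow function takes its values in a set $\{t,t+1\}$. This gives the first assertion. Since $X_k$ is $p$-local and contains the $k$-cubes, $X_{k+1}\subset X_k$.

Suppose that $x\in X_{k+1}$ and $x_ix_{i+p_\alpha}=-1$, where $\alpha\subset\{1,\dots,k\}$. As $p_\alpha<2p$, the point $x$ agrees on $[i,i+p_\alpha]$ with a point of a $k$-cube. Its nonzero symbols there are those of the larger endpoint $v$ of the cube. Since $v$ is $p$-periodic, $v_iv_{i+p_{\alpha\setminus\{k\}}}=-1$. This contradicts (P1) for $k$.
\end{proof}

\begin{proof}[Proof of (2)]
Let $0\le t<R$, $u=\Phi(\min\{h_k,t\})$ and $v=\Phi(\min\{h_k,t+1\})$. These points can differ only where $h_k>t$, and there they agree with $\gamma(t)$ and $\gamma(t+1)$ respectively. So they are comparable. Every point of $[u,v]$ has the form $\Phi(g)$ with
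$$\min\{h_k,t\}\le g\le\min\{h_k,t+1\},$$
and it suffices to show that every such $g$ lies in $\HH_k$.

Let $|i-j|\le2p$. If $h_k(i),h_k(j)\ge t$, then $g(i),g(j)\in\{t,t+1\}$. Otherwise $h_k(i),h_k(j)\le t$, and $g$ agrees with $h_k$ at $i$ and $j$. So $g$ is slow. Moreover, $g\ge0$ on $q\Z$ and $g=-R-1$ on $q/2+q\Z$. Hence $g\in\HH_k$.
\end{proof}

\begin{proof}[Proof of (3)]
The walk in (2) ends at $\Phi(h_k)$. By \eqref{shift}, it suffices to join $\Phi(h_k)$ to $\Phi(h_k')$ in $\Gamma_{k+1}$. Note that $h_k\le h_k'$. Let $\mathcal I$ be the finite set of slow $q$-periodic functions $g$ with $h_k\le g\le h_k'$. Each $g\in\mathcal I$ satisfies $g(0)\ge R$ and $g(q/2)\le-1$, so $\mathcal I\subset\HH_k$.

Let $g\in\mathcal I$ with $g\ne h_k'$. Among the $i$ with $g(i)<h_k'(i)$, choose one for which $g(i)$ is least. Put $g^+=g+1_{i+q\Z}$. If $g^+$ were not slow, there would be $j$ with $|i-j|\le2p$ and $g(j)=g(i)-1$. By the choice of $i$ we would have $h_k'(j)=g(j)\le h_k'(i)-2$, contrary to the slowness of $h_k'$. So $g^+\in\mathcal I$.

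The points $\Phi(g)$ and $\Phi(g^+)$ can differ only on $i+q\Z$, where they agree with $\gamma(g(i))$ and $\gamma(g(i)+1)$ respectively. So they are comparable. An interval of length $q$ contains exactly one element of $i+q\Z$. On such an interval, each point of $[\Phi(g),\Phi(g^+)]$ therefore agrees with $\Phi(g)$ or with $\Phi(g^+)$. Hence $[\Phi(g),\Phi(g^+)]\subset X_{k+1}$, and the two vertices are adjacent. Starting from $h_k$ and repeating this step, we reach $h_k'$ after finitely many steps.
\end{proof}

\end{document}
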